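\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\silt}{\operatorname{silt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\U}{\mathcal U}
\title{On the Genericity of Derived Equivalences for\\ Blocks with Abelian Defect Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an $\ell'$-group acting on an abelian $\ell$-group $D$. A perverse equivalence with $k(D\rtimes H)$ is computed by an algorithm, and Craven predicted that, for a fixed perversity function, its output stabilizes as $D$ grows. We prove this, together with a much stronger statement. For a fixed prime $\ell$, the whole poset of tilting complexes of $k(D\rtimes H)$ stabilizes, along with all of the associated decomposition matrices, and we find the exact condition on $D$ under which it has done so. When $H$ is an irreducible reflection group, the condition can fail only if the exponent of $D$ is a coexponent of $H$. When it fails, the stable decomposition matrix of a perverse equivalence factors through the actual one. For a fixed perversity function the output is also independent of $\ell$ outside a finite set of primes, but these primes cannot be bounded by a polynomial in $|H|$.
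\end{abstract}

\tableofcontents

\section{Introduction}

Brou\'e's conjecture predicts that a block with abelian defect group $D$ is derived equivalent to a block of a group $D\rtimes H$, with $H$ an $\ell'$-group. For unipotent blocks of groups of Lie type, Craven \cite{Cr} conjectured that the equivalence can be chosen perverse, with an explicit perversity function that does not involve $q$. The decomposition matrix would then be the output of an algorithm run inside $k(D\rtimes H)$. However, $D$ does involve $q$, so infinitely many computations are needed unless the output is in some sense independent of $D$. Craven predicted this independence for large $D$, and proved it when $D$ is cyclic \cite[\S4.2]{Cr}.

In this article we settle the question in every rank. For a fixed prime we do so for all derived equivalences at once, perverse or not. The answer is governed by the following condition. Let $k$ be an algebraically closed field of characteristic $\ell$.

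\begin{defn}\label{def:generic}
Let $H$ be a finite $\ell'$-group acting on a finite abelian $\ell$-group $D$. Put $V=k\otimes_{\F_\ell}D/D^\ell$, let $S$ be the completed symmetric algebra of $V$, and let $\fa$ be the ideal of $S$ generated by the $H$-invariants without constant term. Write $D$ as a product of $H$-stable homocyclic groups $D_i$, of exponents $N_i$, so that $V=\bigoplus V_i$. We say that $D$ is \emph{generic} if $v^{N_i}\in\fa$ for all $i$ and all $v\in V_i$.
\end{defn}

Such a decomposition of $D$ exists \cite[Theorem 5.2.2]{Go}, and we shall see that the condition does not depend on it. The action need not be faithful. If $D$ is generic, then $(S/\fa)\rtimes H$ is a quotient of $k(D\rtimes H)$, and this quotient depends only on $H$ and $V$.

A \emph{perversity function} is a map $\pi\colon\Irr(H)\to\Z_{\geq0}$. From $\pi$ the algorithm produces a complex $X_\alpha$ for each $\alpha\in\Irr(H)$, and a square decomposition matrix $\Delta_\pi(D)$. (We recall these in Section \ref{sec:perverse}.)

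\begin{thm}\label{thm:algorithm}
Let $D$ and $D'$ be generic, with the same $kH$-module $V$. For every perversity function $\pi$, the outputs of the algorithm for $D\rtimes H$ and $D'\rtimes H$ agree, in the following sense:
\begin{enumerate}
\item[(i)] in each negative degree, $X_\alpha$ and $X_\alpha'$ contain the projective cover of each simple module the same number of times;
\item[(ii)] the cohomology modules of $X_\alpha$ and $X'_\alpha$ are killed by $\fa$, and are isomorphic as $(S/\fa)\rtimes H$-modules;
\item[(iii)] $\Delta_\pi(D)=\Delta_\pi(D')$.
\end{enumerate}
Conversely, if $D'$ is generic and $D$ is not, then (ii) fails for some $\pi$ with values in $\{0,1\}$.
\end{thm}

Thus one threshold works for all $\pi$, however large the values of $\pi$ are. The reason is the next theorem, which is our main result. For a basic tilting complex $Q$, we call the images of the simple $\End(Q)$-modules the \emph{simple objects} of $Q$.

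\begin{thm}\label{thm:tilting}
Let $D$ and $D'$ be generic, with the same $kH$-module $V$. There is an isomorphism $Q\mapsto Q'$ between the posets of basic tilting complexes of $k(D\rtimes H)$ and $k(D'\rtimes H)$, and a matching of the indecomposable summands of $Q$ and $Q'$, such that:
\begin{enumerate}
\item[(i)] matched summands, written as minimal complexes, contain the projective cover of each simple module the same number of times in each degree;
\item[(ii)] the same holds for the minimal injective resolutions of matched simple objects;
\item[(iii)] the cohomology modules of matched simple objects are killed by $\fa$, and are isomorphic as $(S/\fa)\rtimes H$-modules;
\item[(iv)] the quotients of $\End(Q)$ and $\End(Q')$ by the invariants without constant term are isomorphic algebras;
\item[(v)] if $Q$ gives the perverse equivalence with perversity function $\pi$, then so does $Q'$.
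\end{enumerate}
\end{thm}

The proof passes from $k(D\rtimes H)$ to its derived quotient by the invariants. This loses no tilting complexes, and for generic $D$ the result is a differential graded algebra in which $D$ no longer appears.

For the groups $H$ that occur in Lie type, very few $D$ fail to be generic.

\begin{cor}\label{cor:coexponents}
Let $D$ be homocyclic of exponent $N$ and rank $r$. If $N\geq|H|$ then $D$ is generic. If $H$ acts on $V$ as an irreducible reflection group, then $D$ is generic unless $N$ is one of the at most $r-1$ coexponents of $H$ other than $1$.
\end{cor}

In the remaining cases the decomposition matrix can move in only one direction. Write $\Delta_\pi^{\mathrm{gen}}$ for the common matrix in Theorem \ref{thm:algorithm}(iii).

\begin{thm}\label{thm:adjustment}
For every $D$ and $\pi$, there is a unitriangular matrix $C$ of non-negative integers such that $\Delta_\pi^{\mathrm{gen}}=\Delta_\pi(D)\,C$.
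\end{thm}

It remains to let the prime vary. By the \emph{numerical output} of the algorithm we mean the multiplicities in Theorem \ref{thm:algorithm}(i), together with the composition multiplicities of the cohomology modules of the $X_\alpha$. These determine $\Delta_\pi(D)$.

\begin{thm}\label{thm:primes}
\begin{enumerate}
\item[(i)] Let $K$ be a number field that splits $H$, let $V_K$ be a $KH$-module, and fix $\pi$. The numerical output is the same for all but finitely many primes $\mathfrak p$ of $K$, and all $D$ whose module $V$ is the reduction of $V_K$ modulo $\mathfrak p$.
\item[(ii)] For each $m\geq2$ there is a constant $c_m$ with the following property. For every odd prime $\ell$ there are $r\leq c_m(\log\ell)^{1/m}$, and a function $\pi$ with values $0$ and $m+2$ for the diagonal reflection group $H=\{\pm1\}^r$, such that the numerical output for $(\Z/\ell^a)^r\rtimes H$ differs, for every $a$, from the output at all sufficiently large primes.
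\end{enumerate}
\end{thm}

Part (i) is the prediction of \cite[\S4.2]{Cr}. Part (ii) shows that the exceptional primes can exceed any fixed power of $|H|$, in contrast with Corollary \ref{cor:coexponents}.

These theorems are unconditional, but they concern the local side of Brou\'e's conjecture. They fall short of what one would most like to have, namely a closed formula for the decomposition numbers of groups of Lie type, and their consequences for those groups (Corollary \ref{cor:lie}) assume Craven's conjecture.

\bigskip

We use the following notation. From now on $k$ is any algebraically closed field in which $|H|$ is invertible, of characteristic $\ell$ whenever a group $D$ is present. The simple $kH$-modules are written $T_\alpha$, and are regarded as modules for any algebra that has $kH$ as a quotient. We write $\fm$ for the maximal ideal of $S$. Unless we say otherwise, $\Hom$ is taken in a derived category.

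\section{Perverse Equivalences}\label{sec:perverse}

In this section we recall the algorithm, and characterize its output in a way that makes sense for differential graded (dg) algebras.

\subsection{Silting Objects}

Call a dg $k$-algebra $A$ \emph{small} if it lies in non-positive degrees and its total cohomology is finite-dimensional. Let $D^b(A)$ be the derived category of dg modules with finite-dimensional total cohomology. A perfect module $Q$ is \emph{silting} if $\Hom(Q,Q[n])=0$ for $n>0$ and $Q$ generates the perfect modules as a thick subcategory. The isomorphism classes of basic silting objects form a poset $\silt A$, in which $Q\geq Q'$ means that $\Hom(Q,Q'[n])=0$ for $n>0$ \cite[Theorem 2.11]{AI}. For a symmetric algebra, silting objects are the same as tilting complexes \cite[Example 2.8]{AI}.

Let $Q=\bigoplus Q_\alpha$ be a basic silting object, with the $Q_\alpha$ indecomposable, and set
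\[ \U(Q)=\{X\in D^b(A):\Hom(Q,X[n])=0\text{ for all }n>0\}.\]
The functor $\mathrm{RHom}(Q,-)$ is an equivalence with the derived category of another small dg algebra \cite{Ke}. Transporting the standard t-structure gives the following well-known facts.
\begin{enumerate}
\item[(S1)] $\U(Q)$ is the aisle of a bounded t-structure on $D^b(A)$ whose heart has finite length. The simple objects $X_\alpha$ of the heart are characterized by the property that $\Hom(Q_\beta,X_\alpha[n])$ is $k$ for $(\beta,n)=(\alpha,0)$ and zero otherwise. The aisle is the closure under extensions of the $X_\alpha[n]$ with $n\geq0$.
\item[(S2)] A perfect module $P$ is a direct sum of copies of the $Q_\alpha$ if and only if $P\in\U(Q)$ and $\Hom(P,\U(Q)[1])=0$. In particular, $\U(Q)$ determines $Q$.
\end{enumerate}

\subsection{The Algorithm}

Let $A$ be a finite-dimensional symmetric algebra with simple modules $T_\alpha$, and let $\pi$ be a function from their labels to $\Z_{\geq 0}$. The algorithm of \cite[\S4.1]{Cr} and \cite{CR} is as follows. If $\pi(\alpha)=0$ then $X_\alpha=T_\alpha$. Otherwise put $n=\pi(\alpha)$ and $L_{n+1}=T_\alpha$. For $j=n,\dots,1$, let $I_j$ be the injective hull of $L_{j+1}$. Let $M_j$ be the largest submodule of $I_j$ containing $L_{j+1}$ such that every composition factor $T_\beta$ of $M_j/L_{j+1}$ has $\pi(\beta)<j$, and put $L_j=I_j/M_j$. Then
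\[ X_\alpha=(I_n\to\cdots\to I_1\to L_1),\]
with $L_1$ in degree $0$. This complex has two properties.
\begin{enumerate}
\item[(P1)] We have $H^{-j}(X_\alpha)=0$ for $j>\pi(\alpha)$. Apart from one copy of $T_\alpha$ in degree $-\pi(\alpha)$, every composition factor $T_\beta$ of $H^{-j}(X_\alpha)$ has $\pi(\beta)<j$.
\item[(P2)] We have $\Hom(T_\beta[j],X_\alpha)=0$ for $j\geq\pi(\beta)$, except that this space is $k$ when $(\beta,j)=(\alpha,\pi(\alpha))$.
\end{enumerate}
The first holds by construction. For the second, replace $L_1$ by its minimal injective resolution, starting with $I_0$. The result is a minimal complex of injective modules, so $\dim\Hom(T_\beta[j],X_\alpha)$ is the multiplicity of $T_\beta$ in the socle of $I_j$. For $0\leq j<n$ this is the socle of $I_{j+1}/M_{j+1}$, whose factors have $\pi(\beta)>j$ by the maximality of $M_{j+1}$.

For any small dg algebra $A$, with $T_\alpha$ the simple $H^0(A)$-modules, let $\U_\pi$ be the closure under extensions of the $T_\beta[j]$ with $j\geq\pi(\beta)$. It consists of the $X$ such that, for all $j$, every composition factor $T_\beta$ of $H^{-j}(X)$ has $\pi(\beta)\leq j$.

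\begin{lem}\label{lem:perverse}
\begin{enumerate}
\item[(i)] Let $Q$ be a basic silting object of a small dg algebra. If its simple objects can be labelled so as to satisfy (P1), then $\U(Q)=\U_\pi$.
\item[(ii)] For a symmetric algebra, the $X_\alpha$ are the simple objects of a tilting complex $Q_\pi$, and $\U(Q_\pi)=\U_\pi$.
\item[(iii)] For a symmetric algebra, (P1) and (P2) determine $X_\alpha$ up to isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The simple objects lie in $\U_\pi$, so $\U(Q)\subseteq\U_\pi$. We show by induction on $\pi(\alpha)$ that $T_\alpha[\pi(\alpha)]\in\U(Q)$. By (P1), $X_\alpha$ has a three-step filtration with factors $Y$, $T_\alpha[\pi(\alpha)]$ and $Z$, where $Y$ and $Z$ are iterated extensions of objects $T_\beta[j]$ with $\pi(\beta)<j\leq\pi(\alpha)$. Hence $T_\alpha[\pi(\alpha)]$ is an iterated extension of $Z[-1]$, $X_\alpha$ and $Y[1]$. All three lie in $\U(Q)$, using the inductive hypothesis.

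(ii) Let $n\leq0$, and filter $X_\alpha[-n]$ by shifts of simple modules as in (P1). By (P2), no factor maps non-trivially to $X_\beta$, except that one factor contributes $k$ when $\alpha=\beta$ and $n=0$. Thus $\Hom(X_\alpha,X_\beta[n])$ is $k$ in that case and zero otherwise. By (P1), the $X_\alpha$ generate $D^b(A)$. Rickard's theorem \cite[Theorem 5.1]{Ri2} says that, over a symmetric algebra, objects with these properties are the simple objects of a tilting complex. Now apply (i).

(iii) The proof of (ii) used only (P1) and (P2). Any family satisfying them therefore consists of the simple objects in the heart of $\U_\pi$, and (P1) determines the labelling.
\end{proof}

The \emph{decomposition matrix} $\Delta_\pi=(d_{\chi\alpha})$ is defined by the equations
\[ (-1)^{\pi(\chi)}[T_\chi]=\sum_\alpha d_{\chi\alpha}[X_\alpha]\]
in the Grothendieck group, as in \cite[\S4.1]{Cr}. It is unitriangular by (P1). If $Q_\pi=\bigoplus Q_\alpha$, then (S1) gives
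\begin{equation}\label{eq:dec}
d_{\chi\alpha}=(-1)^{\pi(\chi)}\sum_n(-1)^n\dim\Hom(Q_\alpha,T_\chi[n]).
\end{equation}

\section{The Generic Algebra}\label{sec:algebra}

Fix a $kH$-module $V$ of dimension $r$, and let $S$ and $\fa$ be as in Definition \ref{def:generic}. Choose non-zero invariants $f_1,\dots,f_s\in\fm$ that generate $\fa$. We have
\begin{equation}\label{eq:noether}
\fm^{|H|}\subseteq\fa
\end{equation}
whenever $|H|$ is invertible in $k$ \cite{Fo}.

A \emph{system of parameters} is an $H$-linear map $\theta\colon V\to\fm^2$ such that $S/(\theta V)$ is finite-dimensional. We set $b_\theta=(S/(\theta V))\rtimes H$, and call $\theta$ \emph{generic} if $\theta(V)\subseteq\fm\fa$.

\begin{lem}\label{lem:group}
Each $b_\theta$ is a symmetric algebra. For $D$ as in Definition \ref{def:generic}, there is a system of parameters $\theta_D$ with $k(D\rtimes H)\cong b_{\theta_D}$. It is generic if $D$ is generic, and otherwise $\theta_D(V)\not\subseteq\fa$.
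\end{lem}
\begin{proof}
The ring $\bar S=S/(\theta V)$ is a complete intersection, so its socle is a line. Computing $\Tor_r^S(\bar S,k)$ with the Koszul resolutions of $\bar S$ and of $k$ gives $\Lambda^rV\cong\operatorname{soc}(\bar S)\otimes\Lambda^rV$, so $H$ acts trivially on this line. Take an invariant linear form on $\bar S$ that is non-zero on the socle, and extend it by zero on $\bar Sh$ for $h\neq1$. This is a symmetrizing form on $b_\theta$.

Let $J_i$ be the radical of $\F_\ell D_i$, and let $W_i$ be an $H$-stable complement to $J_i^2$ in $J_i$. Then $k\otimes W_i\cong V_i$. The map $w\mapsto w^{N_i}$ from $W_i$ to $S$ is $\F_\ell$-linear and commutes with $H$. Let $\theta_D$ be the $k$-linear extension of these maps. The surjection $S\to kD$ kills $\theta_D(V)$, and $\dim S/(\theta_DV)=|D|$, which gives the isomorphism.

The space $\theta_D(V_i)$ is the span of the $v^{N_i}$ with $v\in V_i$, so $D$ is generic if and only if $\theta_D(V)\subseteq\fa$. Suppose that this holds. Since $H$ acts trivially on $\fa/\fm\fa$, the non-trivial isotypic components of $V$ map into $\fm\fa$. If $w\in W_i$ is invariant, then $w^{N_i}=w^{N_i-1}w$ lies in $\fm\fa$ as well.
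\end{proof}

Given a finite-dimensional $kH$-module $E$ and an $H$-linear map $E\to\fm$, the Koszul complex $S\otimes\Lambda E$, with $E$ in degree $-1$, is a dg algebra on which $H$ acts. We say that $(S\otimes\Lambda E)\rtimes H$ has \emph{Koszul type}.

Let $\Omega_\theta$ be the algebra of Koszul type defined by $\theta$. It has odd generators $\xi_v$, linear in $v\in V$, with $d\xi_v=\theta(v)$. A basis of $V$ maps to a regular sequence, so $\Omega_\theta\to b_\theta$ is a quasi-isomorphism. Let $\Gamma_\theta$ be obtained from $\Omega_\theta$ by adjoining $H$-invariant odd generators $\eta_1,\dots,\eta_s$ with $d\eta_j=f_j$.

\begin{defn}
The \emph{generic algebra} $\Gamma$ is the algebra of Koszul type with the same generators as $\Gamma_\theta$, and with $d\xi_v=0$ and $d\eta_j=f_j$.
\end{defn}

Its cohomology is finitely generated over $S/\fa$, so $\Gamma$ is small, and $H^0(\Gamma)=(S/\fa)\rtimes H$.

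\begin{prop}\label{prop:iso}
If $\theta$ is generic, then there is an isomorphism of dg algebras $\Gamma\to\Gamma_\theta$ that fixes $S\rtimes H$ and the $\eta_j$, and fixes the $\xi_v$ modulo $\fm$.
\end{prop}
\begin{proof}
The map $\fm^{\oplus s}\to\fm\fa$ sending $(g_j)$ to $\sum g_jf_j$ is a surjection of $kH$-modules, and $V$ is projective. Hence there are $H$-linear maps $g_j\colon V\to\fm$ with $\theta(v)=\sum_jg_j(v)f_j$. The substitution
\[ \xi_v\longmapsto\xi_v-\sum_jg_j(v)\eta_j\]
is an $H$-equivariant automorphism of the exterior algebra over $S$ on the $\xi_v$ and $\eta_j$. In $\Gamma_\theta$ the right-hand side has differential $\theta(v)-\sum_jg_j(v)f_j=0$, as required.
\end{proof}

\section{Reduction Modulo an Invariant}\label{sec:reduction}

We now show that adjoining the $\eta_j$ does not change the poset of silting objects.

Let $A$ have Koszul type. For use in Section \ref{sec:nongeneric}, in the next lemma we also allow the ring $S[[u]]$ in place of $S$, with $H$ fixing $u$. Let $f$ be a non-zero invariant in the maximal ideal of this ring. Then $f$ is central in $A$ and is not a zero divisor.

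A dg module over $A$ is \emph{standard} if its underlying graded module is $A\otimes_{kH}U$, for some finite-dimensional graded $kH$-module $U$, and similarly over $A/fA$. These algebras lie in non-positive degrees, so a standard module is filtered by the degrees of its generators, with factors that are shifted summands of free modules. Hence it is perfect, and morphisms from it in the derived category are homotopy classes of chain maps. Conversely, if the algebra is small then its $H^0$ is finite-dimensional, with semisimple quotient $kH$. Every perfect module is then isomorphic to a standard one, namely its minimal resolution.

\begin{lem}\label{lem:lift}
Let $\bar P$ be a standard $A/fA$-module with $\Hom(\bar P,\bar P[2])=0$. Then $\bar P=P/fP$ for a standard $A$-module $P$.
\end{lem}
\begin{proof}
Write $\bar P=(A/fA)\otimes_{kH}U$ and put $P=A\otimes_{kH}U$. Lift the differential $H$-linearly on $U$, and extend it by the Leibniz rule to an operator $\partial$ on $P$. Then $\partial^2$ is $A$-linear and divisible by $f$.

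Suppose that $\partial^2=f^nh$ with $n\geq1$. As $f$ is not a zero divisor, $h$ commutes with $\partial$, so its reduction is a chain map $\bar P\to\bar P[2]$. This is null-homotopic, so there is an $A$-linear map $c$ of degree $1$ with $h\equiv\partial c+c\partial$ modulo $f$. Then $(\partial-f^nc)^2$ is divisible by $f^{n+1}$. The successive corrections converge, since $P$ is $f$-adically complete, and the limit has square zero.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $A$ be a small algebra of Koszul type over $S$, and let $\bar A$ be obtained by adjoining an invariant odd generator $\eta$ with $d\eta=f$. Then $Q\mapsto\bar Q=\bar A\otimes_AQ$ is an isomorphism of posets $\silt A\to\silt\bar A$. It preserves indecomposable summands, and $\End(\bar Q)=\End(Q)/(f)$. Restriction from $\bar A$ to $A$ sends the simple objects of $\bar Q$ to those of $Q$.
\end{prop}
\begin{proof}
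For a perfect $A$-module $P'$, the restriction of $\bar P'$ to $A$ is the cone of multiplication by $f$ on $P'$. By adjunction, for perfect $P$ and $P'$ there is a long exact sequence
\[ \Hom(P,P'[n])\xrightarrow{\,f\,}\Hom(P,P'[n])\to\Hom(\bar P,\bar P'[n])\to\Hom(P,P'[n+1]).\]
Each $\Hom(P,P'[n])$ is a finite-dimensional module over the local ring $S^H$, so $f$ acts nilpotently on it. It follows that
\begin{equation}\label{eq:order}
\Hom(P,P'[n])=0\text{ for all }n>0\iff\Hom(\bar P,\bar P'[n])=0\text{ for all }n>0.
\end{equation}
When these conditions hold, $\Hom(\bar P,\bar P')=\Hom(P,P')/f\Hom(P,P')$.

Let $Q$ be basic silting. Then $\bar Q$ generates, so it is silting by \eqref{eq:order}. Its endomorphism ring is the quotient of $\End(Q)$ by the nilpotent ideal $(f)$, so $\bar Q$ is basic and its indecomposable summands are the $\bar Q_\alpha$. By \eqref{eq:order} the map preserves and reflects the order, and is therefore injective.

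For surjectivity, note that $\bar A\to A/fA$ is a quasi-isomorphism. By Lemma \ref{lem:lift}, every basic silting object of $\bar A$ has the form $\bar P$ with $P$ perfect, and $\Hom(P,P[n])=0$ for $n>0$ by \eqref{eq:order}. We must check that $P$ generates. The module $\bar A$ lies in the thick subcategory generated by $\bar P$. Restricting to $A$, we see that the cone of $f$ on $A$ lies in the thick subcategory generated by $P$. By the octahedral axiom, so does the cone of $f^n$ for every $n\geq1$. For large $n$ we have $f^n=0$ in $H^0(A)$, and then $A$ is a summand of this cone. Thus $P$ is silting, and it is basic because $\bar P$ is.

Finally, $\Hom_A(Q_\beta,X[n])=\Hom_{\bar A}(\bar Q_\beta,X[n])$ for every $\bar A$-module $X$, so the last statement follows from (S1).
\end{proof}

\section{Genericity of Derived Equivalences}\label{sec:main}

In this section we prove Theorems \ref{thm:tilting} and \ref{thm:algorithm}. By Lemma \ref{lem:group}, the first is a special case of the following, which we shall also need when changing the prime.

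\begin{thm}\label{thm:general}
The conclusions of Theorem \ref{thm:tilting} hold for $b_\theta$ and $b_{\theta'}$, for any two generic systems of parameters $\theta$ and $\theta'$.
\end{thm}
\begin{proof}
Applying Proposition \ref{prop:reduction} to $f_1,\dots,f_s$ in turn, and then Proposition \ref{prop:iso}, we get isomorphisms of posets
\[ \silt b_\theta=\silt\Omega_\theta\cong\silt\Gamma_\theta\cong\silt\Gamma,\]
and similarly for $\theta'$. Let $Q\in\silt b_\theta$ correspond to $\tilde Q\in\silt\Gamma$, and let $X_\alpha$ and $\tilde X_\alpha$ be their simple objects. We express each of the quantities in the theorem in terms of $\tilde Q$, without reference to $\theta$.

(i) The multiplicity of the projective cover of $T_\beta$ in degree $-n$ of $Q_\alpha$ is $\dim\Hom(Q_\alpha,T_\beta[n])$. By adjunction this is $\dim\Hom_\Gamma(\tilde Q_\alpha,T_\beta[n])$.

(ii) The multiplicities here are the dimensions of the spaces $\Hom(T_\beta,X_\alpha[n])$. Since $X_\alpha$ is the restriction of $\tilde X_\alpha$, we have
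\[ \Hom(T_\beta,X_\alpha[n])=\Hom_{\Gamma_\theta}(\Gamma_\theta\otimes_{\Omega_\theta}T_\beta,\tilde X_\alpha[n]).\]
The induced module is $\Lambda(\eta_1,\dots,\eta_s)\otimes T_\beta$, with zero differential, and with $\fm$ and the $\xi_v$ acting as zero. The isomorphism of Proposition \ref{prop:iso} fixes the $\xi_v$ modulo $\fm$, so the same description holds over $\Gamma$, and it does not involve $\theta$.

(iii) Restriction does not change cohomology. Hence $H^n(X_\alpha)$ is the module $H^n(\tilde X_\alpha)$ for $H^0(\Gamma)=(S/\fa)\rtimes H$.

(iv) By Proposition \ref{prop:reduction}, $\End(Q)/(f_1,\dots,f_s)=\End(\tilde Q)$. Averaging over $H$ shows that the $f_j$ generate the maximal ideal of $S^H$.

(v) If $Q=Q_\pi$, then by (iii) the simple objects of $Q'$ satisfy (P1). By Lemma \ref{lem:perverse} we have $\U(Q')=\U_\pi$, so by (S2) $Q'$ is the complex $Q_\pi$ for $b_{\theta'}$.
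\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
The terms of $X_\alpha$ in negative degrees are those of its minimal injective resolution. Parts (i) and (ii) therefore follow from parts (ii), (iii) and (v) of Theorem \ref{thm:tilting}, and (iii) follows from (ii).

For the converse, let $\pi$ be $1$ on the trivial module and $0$ elsewhere, and let $X$ be the complex attached to the trivial module. Then $H^{-1}(X)$ is the largest submodule of the injective hull of $k$ that has only one trivial composition factor. Its dual is the largest quotient of the projective cover $S/(\theta_DV)$ with this property. The submodules of $S/(\theta_DV)$ are its $H$-stable ideals, and a non-zero quotient has one trivial factor precisely when all invariants in $\fm$ have been killed. Hence
\[ \dim H^{-1}(X)=\dim S/(\fa+(\theta_DV)).\]
By Lemma \ref{lem:group}, this equals $\dim S/\fa$ if and only if $D$ is generic. This also shows that Definition \ref{def:generic} is independent of the decomposition of $D$.
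\end{proof}

\section{The Non-Generic Case}\label{sec:nongeneric}

When $D$ is not generic, $\Gamma$ is still a degeneration of $\Gamma_{\theta_D}$, and we use this to prove Theorem \ref{thm:adjustment}. There is always a generic $D'$ with the same $V$: lift $D/D^\ell$ to a lattice over the $\ell$-adic integers, reduce modulo a large power of $\ell$, and use \eqref{eq:noether}. Thus $\Gamma$ has a silting object $\bigoplus\tilde Q_\alpha$ with aisle $\U_\pi$, from which \eqref{eq:dec} computes $\Delta_\pi^{\mathrm{gen}}$.

\begin{proof}[Proof of Theorem \ref{thm:adjustment}]
Let $A$ be the algebra of Koszul type over $S[[u]]$ with $d\xi_v=u\theta_D(v)$ and $d\eta_j=f_j$. Then $A/uA=\Gamma$, so by Lemma \ref{lem:lift} we have $\tilde Q_\alpha\cong P/uP$ for a standard $A$-module $P$.

Let $k'$ be an algebraic closure of $k((u))$, and let $S'$ be the completed symmetric algebra of $k'\otimes V$. The map $S[[u]]\to S'$ is flat. Indeed, it factors through the localization at the prime generated by $V$, and takes a regular system of parameters of that regular local ring to one of $S'$. Base change turns $A$ into a dg algebra $A'$, and $P$ into a perfect $A'$-module $P'$. After rescaling the $\xi_v$ by $u$, we see that $A'$ is the algebra $\Gamma_{\theta_D}$ over the field $k'$. By Proposition \ref{prop:reduction} and Lemma \ref{lem:perverse}, it has a silting object $\bigoplus Q_\beta$ with aisle $\U_\pi$, from which \eqref{eq:dec} computes $\Delta_\pi(D)$. (This matrix is unchanged by extending the field, by Lemma \ref{lem:perverse}(iii).) We check the two conditions of (S2) for $P'$.

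The module $H^{-j}(P)$ is killed by $\fa$, so it is finitely generated over $k[[u]]$, and $H^{-j}(P')=k'\otimes_{k[[u]]}H^{-j}(P)$. Moreover $H^{-j}(P)/uH^{-j}(P)$ embeds in $H^{-j}(\tilde Q_\alpha)$. If $\pi(\beta)>j$, the latter has no $T_\beta$-isotypic part, and by Nakayama's lemma neither does $H^{-j}(P)$. Hence $P'\in\U_\pi$.

Next, the $A$-linear maps from $P$ to $T_\beta[[u]]$ form a bounded complex of free $k[[u]]$-modules of finite rank. Its reduction modulo $u$ computes the spaces $\Hom(\tilde Q_\alpha,T_\beta[j])$, and its extension to $k'$ computes the spaces $\Hom(P',T_\beta[j])$. The former vanish for $j>\pi(\beta)$, and hence so do the latter. Thus $\Hom(P',\U_\pi[1])=0$.

It follows that $P'\cong\bigoplus_\beta Q_\beta^{\oplus c_{\beta\alpha}}$ for some integers $c_{\beta\alpha}\geq0$. The two specializations of the complex in the last paragraph have the same Euler characteristic, so \eqref{eq:dec} gives $\Delta_\pi^{\mathrm{gen}}=\Delta_\pi(D)\,C$ with $C=(c_{\beta\alpha})$. Both decomposition matrices are unitriangular, and therefore so is $C$.
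\end{proof}

\section{Changing the Prime}\label{sec:primes}

Theorem \ref{thm:general} lets us replace the group algebras, whose dimensions grow with $\ell$, by the reductions of a single algebra defined in characteristic $0$. This gives both parts of Theorem \ref{thm:primes}.

\subsection{Large Primes}

\begin{proof}[Proof of Theorem \ref{thm:primes}(i)]
Let $\mathcal O$ be the ring of integers of $K$, and choose an $H$-stable lattice $L$ in $V_K$. Choose a prime $\mathfrak p_0$ whose residue field is a prime field $\F_{\ell_0}$ with $\ell_0>|H|$. The $\ell_0$th power map from $L/\mathfrak p_0L$ to its $\ell_0$th symmetric power is linear and commutes with $H$. It lifts to an $H$-linear map $\theta$ over the localization $\mathcal O_{\mathfrak p_0}$, because $|H|$ is invertible there. By Nakayama's lemma, the ideal generated by the image of $\theta$ contains all forms of large degree.

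Hence, for a suitable multiple $M$ of $|H|$, the algebra $b_\theta$ is defined and free of finite rank over $R=\mathcal O[1/M]$. Its reductions are defined by systems of parameters, and these are generic by \eqref{eq:noether}, since $\theta$ has degree $\ell_0>|H|$.

Run the algorithm for $b_\theta$ over $K$, giving complexes $X_\alpha$ that satisfy (P1) and (P2). Enlarge $M$ so that the $T_\beta$ and $X_\alpha$ are defined over $R$, with all terms and cohomology modules $R$-free. Using projective resolutions of the $T_\beta$, the groups $\Hom(T_\beta[j],X_\alpha)$ are the cohomology of complexes of finitely generated projective $R$-modules. Enlarge $M$ again so that they are $R$-free for $-1\leq j\leq\pi(\alpha)$.

For $\mathfrak p\nmid M$, reduction now preserves the composition multiplicities of the cohomology, and the dimensions of $\Hom(T_\beta[j],X_\alpha)$ for $j\geq0$. The reduced complexes thus satisfy (P1) and (P2). By Lemma \ref{lem:perverse}(iii) they are the output of the algorithm for $b_\theta$ modulo $\mathfrak p$, so this numerical output does not depend on $\mathfrak p$.

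Finally, if the residue characteristic is at least $|H|$, then every $D$ as in the statement is generic by \eqref{eq:noether}. By Theorem \ref{thm:general} it has the same numerical output as $b_\theta$.
\end{proof}

\subsection{Exceptional Primes}

We use the following theorem of Newman \cite{Ne}. For each $m\geq2$ there is a constant $c_m$ such that every non-trivial finite abelian group $G$ is the torsion subgroup of $H_{m-1}(\Sigma,\Z)$, for some simplicial complex $\Sigma$ with at most $c_m(\log|G|)^{1/m}$ vertices.

\begin{proof}[Proof of Theorem \ref{thm:primes}(ii)]
Take such a complex $\Sigma$ for $G=\Z/\ell$, with vertex set $\omega=\{1,\dots,r\}$. Let $H=\{\pm1\}^r$ act by sign changes on a basis $x_1,\dots,x_r$ of $V$, so that $\fa=(x_1^2,\dots,x_r^2)$. In any odd characteristic, every system of parameters $x_i\mapsto x_i^N$ with $N\geq3$ odd is generic. By Theorem \ref{thm:general} we may therefore work throughout with
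\[ b=k[x_1,\dots,x_r]/(x_1^3,\dots,x_r^3)\rtimes H.\]

The simple modules $T_\sigma$, and the primitive idempotents $e_\sigma$ of $kH$, are labelled by the subsets $\sigma$ of $\omega$. Let $U$ be the set of complements of the faces of $\Sigma$, including the empty face. Then $\omega\in U$, and $\emptyset\notin U$ because $\Sigma$ is not a simplex. Put $n=m+2$, and let $\pi$ be $n$ on $U$ and $0$ elsewhere. Write $e=\sum_{\sigma\in U}e_\sigma$. We claim that
\begin{equation}\label{eq:tor}
[H^{-2}(X_\omega):T_\emptyset]=\dim\Tor_m^{ebe}(T_\omega^*,ebe_\emptyset).
\end{equation}

Take a minimal projective resolution $F_\bullet$ of the $ebe$-module $ebe_\emptyset$, and put $P_j=be\otimes_{ebe}F_{j-1}$. Consider the complexes
\[ Y=(P_n\to\cdots\to P_1\to be_\emptyset),\qquad Z=(P_n\to\cdots\to P_1),\]
with $P_j$ in degree $-j$. The complex $eY$ is exact outside degree $-n$, so $Y\in\U_\pi$. As $X_\omega$ lies in the heart, $\Hom(Y,X_\omega[i])=0$ for $i<0$. The triangle $be_\emptyset\to Y\to Z$ then gives
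\[ \Hom(be_\emptyset,X_\omega[-2])\cong\Hom(Z,X_\omega[-1]).\]
By (P1) we have $eX_\omega\cong T_\omega[n]$. The dimension of the right-hand side is therefore the multiplicity of the projective cover of $T_\omega$ in $F_{n-2}=F_m$. This proves \eqref{eq:tor}.

We compute the $\Tor$ group with the reduced bar complex over the span of the $e_\sigma$, $\sigma\in U$. This complex has a basis of tensors of monomials, and is obtained by base change from a $\Z^r$-graded complex of free abelian groups of finite rank. In multidegree $(1,\dots,1)$ the monomials in a tensor are squarefree and have disjoint supports. The basis of the $j$th term in this multidegree thus consists of the chains
\[ \sigma_0\subsetneq\sigma_1\subsetneq\cdots\subsetneq\sigma_j=\omega\]
in $U$, and the differential is the alternating sum of the omissions of $\sigma_0,\dots,\sigma_{j-1}$. On taking complements, this becomes the augmented chain complex of the barycentric subdivision of $\Sigma$, shifted by one. Its $m$th homology is $H_{m-1}(\Sigma,\Z)$, which has $\ell$-torsion.

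By the universal coefficient theorem, the number \eqref{eq:tor} is strictly larger in characteristic $\ell$ than in characteristic $0$, and it takes its characteristic $0$ value at all sufficiently large primes.
\end{proof}

\section{Relationship to Previous Work}\label{sec:previous}

The cyclic case of Theorems \ref{thm:algorithm} and \ref{thm:primes}(i) is due to Craven \cite[\S4.2]{Cr}. In \cite{Ro}, Rouquier describes joint work with Craven and Dudas in which, for large $\ell$, the local block is degenerated to an algebra built from $S\otimes\Lambda V$, and perverse equivalences are studied there. The idea of such a limit, and the expectation of Theorem \ref{thm:primes}(i), are theirs. To our knowledge, the threshold independent of $\pi$, its sharpness, and the extension to all derived equivalences are new.

Eteve \cite{Et1} recently proved, using categorical traces, that the unipotent decomposition matrices of a group of Lie type depend, for large $\ell$, only on the root of unity corresponding to $q$. His `reduced' category is a derived quotient by the invariants of the Weyl group, and it suggested the passage from $\Omega_\theta$ to $\Gamma_\theta$. In \cite{Et2} he proves disjointness for the cohomology of Deligne--Lusztig varieties attached to roots of the full twist. We use no results from either paper.

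Lemma \ref{lem:lift} is a dg form of Rickard's lifting argument \cite{Ri1}. Proposition \ref{prop:reduction} is modelled on the silting bijections for orders of Eisele \cite{Ei} and Gnedin \cite{Gn}, which Eisele used to show independence of multiplicities for algebras such as Brauer graph algebras. For two-term complexes an ordinary central quotient suffices \cite{EJR}, and Hiramae \cite{Hi} used coinvariant algebras in that setting. Here the relations $\theta(V)$ are not central and the complexes have arbitrary length, which is why the dg algebra $\Gamma$ is needed.

The computation for Theorem \ref{thm:primes}(ii) is a variant of Hochster's formula for the Betti numbers of squarefree monomial ideals. The conclusion resembles Williamson's results on torsion \cite{Wi}, although our perversity functions are not claimed to come from finite groups.

\section{Reflection Groups and Groups of Lie Type}\label{sec:lie}

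For an irreducible reflection group $H$, the degrees in which $V$ occurs in the coinvariant algebra $S/\fa$ are the \emph{coexponents}. There are $r$ of them, counted with multiplicity, and one of them is $1$. Since $\ell\nmid|H|$, they agree with those of the corresponding complex reflection group.

\begin{proof}[Proof of Corollary \ref{cor:coexponents}]
The map $\theta_D$ induces an $H$-linear map from $V$ to the part of $S/\fa$ of degree $N$, and $D$ is generic precisely when this map is zero. If $N\geq|H|$ the target is zero, by \eqref{eq:noether}. If $H$ is an irreducible reflection group and $N$ is not a coexponent, the target has no constituent isomorphic to $V$.
\end{proof}

A cyclic group has only the coexponent $1$, which explains why no condition is needed for Brauer trees. For a Weyl group the coexponents are the exponents, so $D$ is generic as soon as $N$ is at least the Coxeter number. For $G(d,1,w)$ with $d\geq2$ they are $1,d+1,\dots,(w-1)d+1$.

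Now fix a type of group and a prime $\ell$, and let $q$ run over a residue class modulo $\ell$, of order $d$. Let $B(q)$ be the unipotent block attached to a fixed $d$-cuspidal pair. Suppose that its relative Weyl group $H$ is an $\ell'$-group acting irreducibly, and that its defect group $D$ is homocyclic of exponent $\Phi_d(q)_\ell$. The module $V$ does not depend on $q$.

\begin{cor}\label{cor:lie}
Assume, as conjectured in \cite{Cr}, that the unipotent decomposition matrix of each $B(q)$ is $\Delta_\pi(D)$, for a function $\pi$ independent of $q$. Then this matrix is the same for all $q$ such that $\Phi_d(q)_\ell$ is not a coexponent of $H$. For the remaining $q$, each decomposition number is at most this common value.
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{thm:algorithm} and Corollary \ref{cor:coexponents}. The second follows from Theorem \ref{thm:adjustment}, since the decomposition numbers of a block are non-negative.
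\end{proof}

\begin{example}
Let $H$ be the Weyl group of type $B_2$, so that $\fa=(x^2+y^2,x^2y^2)$ and the coexponents are $1$ and $3$. For $\mathrm{Sp}_4(q)$ with $\ell\mid q+1$, the function $\pi$ of \cite{Cr} is $0$ on the trivial character, $4$ on the sign character $\varepsilon$, and $3$ on the other three characters. By (P1), the entry of $\Delta_\pi(D)$ in the row of $\varepsilon$ and the column of $V$ is the multiplicity of $V$ in $H^{-4}(X_\varepsilon)$. As in the proof of Theorem \ref{thm:algorithm}, this is its multiplicity in $S/(\fa+(x^N,y^N))$, which is $1$ for $N=3$ and $2$ otherwise. These are the values that Okuyama and Waki \cite{OW} found for the multiplicity of the cuspidal unipotent module in the Steinberg character.
\end{example}

\begin{example}
The reflection groups $G_8$, $G_5$ and $G_{16}$ have degrees $(8,12)$, $(6,12)$ and $(20,30)$. They act on elementary abelian groups of order $5^2$, $7^2$ and $11^2$ respectively, and none of these groups is generic. In the first and last cases $\fa$ has no non-zero element of degree $\ell$. In the second, the elements of degree $7$ in $\fa$ have a common factor, whereas $x^7$ and $y^7$ do not. These three actions are the Sylow automizers of $Fi_{22}$, $Co_1$ and the Monster, so these sporadic blocks occur at the one value of $N$ that Corollary \ref{cor:coexponents} leaves open.
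\end{example}

\begin{thebibliography}{99}
\bibitem{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. \textbf{85} (2012).
\bibitem{Cr} D.~A.~Craven, \emph{On the cohomology of Deligne--Lusztig varieties}, arXiv preprint, July 2011.
\bibitem{CR} D.~A.~Craven and R.~Rouquier, \emph{Perverse equivalences and Brou\'e's conjecture}, Adv. Math. \textbf{248} (2013).
\bibitem{Ei} F.~Eisele, \emph{Bijections of silting complexes and derived Picard groups}, J. London Math. Soc. \textbf{106} (2022).
\bibitem{EJR} F.~Eisele, G.~Janssens and T.~Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018).
\bibitem{Et1} A.~Eteve, \emph{Generic unipotent representations of finite reductive groups}, arXiv:2611.16014.
\bibitem{Et2} A.~Eteve, \emph{On the Brou\'e--Digne--Michel conjectures: disjointness of the cohomology groups}, arXiv:2611.16017.
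\bibitem{Fo} J.~Fogarty, \emph{On Noether's bound for polynomial invariants of a finite group}, Electron. Res. Announc. Amer. Math. Soc. \textbf{7} (2001).
\bibitem{Gn} W.~Gnedin, \emph{Silting theory under change of rings}, preprint, 2022.
\bibitem{Go} D.~Gorenstein, \emph{Finite Groups}, second edition, Chelsea, 1980.
\bibitem{Hi} N.~Hiramae, \emph{$\tau$-Tilting finiteness of group algebras over generalized symmetric groups}, preprint, 2024.
\bibitem{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).
\bibitem{Ne} A.~Newman, \emph{Small simplicial complexes with prescribed torsion in homology}, Discrete Comput. Geom. \textbf{62} (2019).
\bibitem{OW} T.~Okuyama and K.~Waki, \emph{Decomposition numbers of $\mathrm{Sp}(4,q)$}, J. Algebra \textbf{199} (1998).
\bibitem{Ri1} J.~Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra \textbf{142} (1991).
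\bibitem{Ri2} J.~Rickard, \emph{Equivalences of derived categories for symmetric algebras}, J. Algebra \textbf{257} (2002).
\bibitem{Ro} R.~Rouquier, \emph{Modular representations of finite groups and Lie theory}, arXiv preprint, 2022.
\bibitem{Wi} G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. \textbf{30} (2017).
\end{thebibliography}

\end{document}
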